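\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools, mathrsfs}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\BBB}{\mathcal B}
\newcommand{\HHH}{\mathcal H}
\newcommand{\JJJ}{\mathcal J}
\newcommand{\MM}{\mathfrak M}
\newcommand{\NN}{\mathfrak N}
\newcommand{\UUU}{\mathscr U}
\newcommand{\PPP}{\mathscr P}
\newcommand{\SSS}{\mathscr S}
\newcommand{\EEE}{\mathscr E}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\sh}{\mathrel{\#}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[$L^p$-isometries of Grassmann spaces]{A short proof of the classification of surjective $L^p$-isometries of Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
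By averaging distances over a circle, we give a short proof of the theorems of Qian, Shen, Shi, Wu and Yuan on surjective $L^p$-isometries of unitary groups of finite factors and of Grassmann spaces of semifinite factors. One argument covers every $p\in(0,\infty)$ and both type I and type II.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

The distances between the projections of an operator algebra, or between its unitaries, often determine the algebra. The first result of this kind is Wigner's theorem \cite{Wi}, by which a bijection of the rank-one projections in $\BBB(\HHH)$ that preserves transition probabilities comes from a $*$-automorphism or a $*$-anti-automorphism.

For projections of higher rank, isometries in the operator norm were determined by Geh\'er and \v Semrl \cite{GS}, and Mori \cite{Mori} extended their work to von Neumann algebras. For the $L^2$-norm, Geh\'er \cite{Ge}, building on Moln\'ar \cite{M}, settled the case of $\BBB(\HHH)$. Qian, Wang, Wu and Yuan \cite{QWWY} then treated semifinite factors, leaving out the projections whose trace is half that of the identity. Surjective $L^p$-isometries in factors of type II were studied, with the same exception, by Gu, Ma, Shen and Shi \cite{GMSS}.

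Throughout, $0<p<\infty$, and a semifinite factor $\MM$ carries a normal semifinite faithful trace $\tau$, with $\tau(I)=1$ if $\MM$ is finite. Let $\JJJ$ be the ideal of operators whose range projection has finite trace, and put $\|A\|_p=\tau(|A|^p)^{1/p}$ for $A\in\JJJ$. A map $\phi$ is an \emph{$L^p$-isometry} if $\|\phi(A)-\phi(B)\|_p=\|A-B\|_p$ on its domain. We write $\UUU(\MM)$ for the unitary group, and call a self-adjoint unitary a \emph{symmetry}. For $0<c<\tau(I)$, the \emph{Grassmann space} $\PPP_c(\MM)$ consists of the projections of trace $c$. It is always assumed to be nonempty.

The surjective $L^p$-isometries of Grassmann spaces were classified in full by Qian, Shen, Shi, Wu and Yuan \cite{QSSWY}. Their proof separates $p=2$ from $p\ne2$, matrix algebras from II$_1$ factors, and several ranges of $c$. It relies on Moln\'ar's description of the isometries of $\UUU(M_n(\C))$ \cite{M13}, on Andruchow's results on geodesics \cite{An}, on Dye's theorem \cite{Dye}, and on the theorems about orthogonality preservers in \cite{GS,GMSS}. Recently Plevnik and Rani \cite{PR} gave another proof for $\BBB(\HHH)$, which does not require surjectivity and includes $p=\infty$. It uses a version of Chow's theorem and Geh\'er's work \cite{Ge}, and does not cover type II.

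We reprove the three main theorems of \cite{QSSWY} without any of these tools. The starting point is that, for unitaries $U,V$ in a finite factor,
\begin{align}\label{eq:fourier}
    \int_0^{2\pi}\|U-e^{it}V\|_p^p\,e^{-it}\,dt=a_p\,\tau(U^*V),
\end{align}
where $a_p\neq0$ depends only on $p$. An $L^p$-isometry that commutes with multiplication by scalars therefore preserves inner products, and so is linear. In Section~\ref{sec:unitary} we show that this commutation is automatic up to taking adjoints, and obtain the first theorem.

\begin{theorem}[\cite{QSSWY}]\label{thm:unitary}
For finite factors $\NN_1,\NN_2$, every surjective $L^p$-isometry $\psi:\UUU(\NN_1)\to\UUU(\NN_2)$ is given by
\begin{align*}
    U\mapsto W\varphi(U)\qquad\text{or}\qquad U\mapsto W\varphi(U^*),
\end{align*}
where $W\in\UUU(\NN_2)$ and $\varphi:\NN_1\to\NN_2$ is a $*$-isomorphism or a $*$-anti-isomorphism.
\end{theorem}

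In Section~\ref{sec:grass} we pass to projections of trace $1/2$, essentially as in \cite{QSSWY}. All other values of $c$ are then handled at once, because the projections lying under a given projection of trace $2c$ can be recognized by a nearest point property. This gives the other two theorems.

\begin{theorem}[\cite{QSSWY}]\label{thm:infinite}
For properly infinite semifinite factors $(\MM_1,\tau_1)$, $(\MM_2,\tau_2)$ and $0<c<\infty$, every surjective $L^p$-isometry $\phi:\PPP_c(\MM_1)\to\PPP_c(\MM_2)$ is the restriction of a $*$-isomorphism or a $*$-anti-isomorphism $\varphi:\MM_1\to\MM_2$ with $\tau_2\circ\varphi=\tau_1$.
\end{theorem}

\begin{theorem}[\cite{QSSWY}]\label{thm:finite}
For finite factors $\MM_1,\MM_2$ and $0<c<1$, every surjective $L^p$-isometry $\phi:\PPP_c(\MM_1)\to\PPP_c(\MM_2)$ is given by
\begin{align*}
    P\mapsto\varphi(P)\qquad\text{or}\qquad P\mapsto I-\varphi(P),
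\end{align*}
where $\varphi:\MM_1\to\MM_2$ is a $*$-isomorphism or a $*$-anti-isomorphism. The second form is possible only for $c=1/2$.
\end{theorem}

Linear extension by means of inner products goes back, in this subject, to \cite{M}. The reduction to corners of trace $2c$ is the strategy of \cite{Ge}, and was used for general $p$ in \cite{PR}. Other borrowed steps are credited where they occur. Formula \eqref{eq:fourier} is elementary Fourier analysis, but we know of no earlier use of it, or of the nearest point property, in this problem.

Apart from basic facts about traces and comparison of projections \cite{Tak}, we use two classical results.
\begin{itemize}
\item[(K)] A unital linear order isomorphism between the self-adjoint parts of two factors extends to a $*$-isomorphism or a $*$-anti-isomorphism. Indeed, it extends to a Jordan $*$-isomorphism \cite{K52}, and such a map between factors is multiplicative or anti-multiplicative \cite[Theorem 10]{K51}.
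\item[(M)] If $A,B\in\JJJ$, $0\le A\le B$ and $A\ne B$, then $\tau(A^r)<\tau(B^r)$ for all $r>0$. Indeed, the generalized singular numbers satisfy $\mu_t(A)\le\mu_t(B)$ and $\tau(A^r)=\int_0^\infty\mu_t(A)^r\,dt$ \cite[Section 2]{FK}, and they differ on a set of positive measure since $\tau(A)<\tau(B)$.
\end{itemize}

\section{Isometries between unitary groups of finite factors}\label{sec:unitary}

In this section we prove Theorem~\ref{thm:unitary}. Let $L^2(\MM)$ be the completion of $\JJJ$ for the inner product $\tau(A^*B)$. Recall that a surjection between total subsets of two Hilbert spaces extends to a unitary operator if it preserves inner products. The following standard lemma turns such an operator into an isomorphism. It will be used in both sections.

\begin{lemma}\label{lem:extend}
Let $\MM_1,\MM_2$ be semifinite factors, and let $\Phi:L^2(\MM_1)\to L^2(\MM_2)$ be a unitary operator that maps the finite projections onto the finite projections. Then $\Phi$ agrees on $\JJJ_1$ with a $*$-isomorphism or a $*$-anti-isomorphism $\varphi:\MM_1\to\MM_2$, and $\tau_2\circ\varphi=\tau_1$.
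\end{lemma}

\begin{proof}
For finite projections, $\tau(E)=\|E\|_2^2$, and $EF=0$ if and only if $\tau(EF)=0$. So $\Phi$ preserves their traces and their orthogonality. On real combinations of mutually orthogonal finite projections it therefore preserves positivity, the trace, the operator norm and the $L^1$-norm. A self-adjoint $A\in\JJJ_1$ is a norm limit of such combinations of its spectral projections under its support $E$, and their images form a norm Cauchy sequence in $\Phi(E)\MM_2\Phi(E)$. Hence $\Phi(A)$ is a self-adjoint element of $\JJJ_2$ with the same trace and $L^1$-norm as $A$, and it is positive if $A$ is. The same holds for $\Phi^{-1}$.

Thus $\Phi$ induces a trace-preserving isometric order isomorphism between the self-adjoint parts of the preduals $L^1(\MM_i)$. The adjoint $\varphi$ of its inverse is a unital order isomorphism between the self-adjoint parts of $\MM_1$ and $\MM_2$, so (K) applies. It is determined by
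\begin{align*}
    \tau_2(\varphi(A)\Phi(B))=\tau_1(AB),\qquad A=A^*\in\MM_1,\quad B=B^*\in\JJJ_1.
\end{align*}
As $\Phi$ is unitary, this gives $\varphi=\Phi$ on $\JJJ_1$. The traces $\tau_2\circ\varphi$ and $\tau_1$ agree on finite projections, so they are equal.
\end{proof}

For the rest of the section, $\NN_1$ and $\NN_2$ are finite factors. Any two unitaries satisfy
\begin{align}\label{eq:par}
    |U\pm V|^2=2I\pm(U^*V+V^*U),\qquad |U+V|^2+|U-V|^2=4I.
\end{align}
We write $U\sh V$ if $U^*V+V^*U=0$. In that case $\cos t\,U+\sin t\,V$ is unitary for all $t\in\R$. The next lemma says that isometries are linear on these circles. Related uses of Minkowski's and Jensen's inequalities appear in \cite[Lemma 3.1]{QSSWY} and \cite[Section 4]{PR}.

\begin{lemma}\label{lem:circle}
Let $U,V\in\UUU(\NN_1)$ with $U\sh V$, and let $\psi$ be an $L^p$-isometry from the circle of unitaries $U_t=\cos t\,U+\sin t\,V$ into $\UUU(\NN_2)$. Then $\psi(U)\sh\psi(V)$ and
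\begin{align*}
    \psi(U_t)=\cos t\,\psi(U)+\sin t\,\psi(V),\qquad t\in\R.
\end{align*}
\end{lemma}

\begin{proof}
By \eqref{eq:par}, unitaries $A,B$ satisfy $\|A-B\|_p=2$ only when $B=-A$. Hence $\psi(-U_t)=-\psi(U_t)$. Now put $A=\psi(U_s)$ and $B=\psi(U_t)$. Since $|U_s\pm U_t|^2=(2\pm2\cos(s-t))I$, we have $\|A\pm B\|_p^2=2\pm2\cos(s-t)$. Therefore
\begin{align*}
    \|A+B\|_p^2+\|A-B\|_p^2=4=\|A+B\|_2^2+\|A-B\|_2^2.
\end{align*}
Because $\tau_2$ is a state, one of the inequalities $\|\cdot\|_p\le\|\cdot\|_2$ and $\|\cdot\|_p\ge\|\cdot\|_2$ holds on all of $\NN_2$. So the two sums agree term by term, and
\begin{align*}
    \re\tau_2\bigl(\psi(U_s)^*\psi(U_t)\bigr)=\cos(s-t).
\end{align*}
Expanding the square now gives $\|\psi(U_t)-\cos t\,\psi(U_0)-\sin t\,\psi(U_{\pi/2})\|_2^2=0$. In particular $(\psi(U)+\psi(V))/\sqrt2$ is unitary, which means that $\psi(U)\sh\psi(V)$.
\end{proof}

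Since $U\sh iU$ for every $U$, a surjective $L^p$-isometry $\psi:\UUU(\NN_1)\to\UUU(\NN_2)$ thus satisfies $\psi(-U)=-\psi(U)$. It also preserves $\sh$ in both directions, as the lemma applies to $\psi^{-1}$ too.

\begin{lemma}\label{lem:sym}
A surjective $L^p$-isometry $\psi:\UUU(\NN_1)\to\UUU(\NN_2)$ with $\psi(I)=I$ maps the symmetries onto the symmetries, and $\psi(iI)=\pm iI$.
\end{lemma}

\begin{proof}
A unitary $V$ is skew-adjoint exactly when $I\sh V$. So $\psi$ maps the skew-adjoint unitaries onto the skew-adjoint unitaries. The first assertion will follow once we show that a unitary $W$ is a symmetry if and only if
\begin{align*}
    \|W-V\|_p=\|W+V\|_p\quad\text{for every skew-adjoint unitary }V.
\end{align*}
If $W=W^*$, this holds because $(W-V)^*=W+V$. If $H=(W-W^*)/2i$ is nonzero, take $V=i(2\chi_{[0,\infty)}(H)-I)$. Then $V$ commutes with $W$, and \eqref{eq:par} gives $|W\pm V|^2=2I\pm2|H|$. Hence $\|W-V\|_p<\|W+V\|_p$.

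We finish as in the case $p=2$ of \cite{QSSWY}. Every symmetry $S$ satisfies $S\sh iI$, so $\psi(S)\sh\psi(iI)$. Since $\psi(iI)$ is skew-adjoint, this says that it commutes with $\psi(S)$. Thus $\psi(iI)$ commutes with all symmetries of the factor $\NN_2$, and must be $\pm iI$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:unitary}]
Lemma~\ref{lem:sym}, applied to $X\mapsto\psi(U)^*\psi(UX)$, gives a sign $\epsilon(U)$ with $\psi(iU)=\epsilon(U)\,i\psi(U)$. If $\epsilon(U)\ne\epsilon(V)$, then
\begin{align*}
    \|U-V\|_p=\|\psi(iU)-\psi(iV)\|_p=\|\psi(U)+\psi(V)\|_p=\|U+V\|_p.
\end{align*}
By \eqref{eq:par}, this is impossible when $\|U-V\|<1$. Since $\UUU(\NN_1)$ is norm connected, $\epsilon$ is constant. Replacing $\psi$ by $\psi(I)^*\psi$, and then by $U\mapsto\psi(U^*)$ if $\epsilon=-1$, we may assume that $\psi(I)=I$ and $\epsilon=1$. Lemma~\ref{lem:circle} then gives
\begin{align}\label{eq:scalar}
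    \psi(e^{it}U)=e^{it}\psi(U),\qquad t\in\R,\quad U\in\UUU(\NN_1).
\end{align}

We now verify \eqref{eq:fourier}. Put
\begin{align*}
    a_p=\int_0^{2\pi}|1-e^{it}|^pe^{-it}\,dt=\int_{-\pi/2}^{\pi/2}\bigl(|1-e^{it}|^p-|1+e^{it}|^p\bigr)\cos t\,dt<0.
\end{align*}
For $|z|=1$, a translation of $t$ gives $\int_0^{2\pi}|1-e^{it}z|^pe^{-it}\,dt=a_pz$. Integrating this against the spectral distribution of $U^*V$ yields \eqref{eq:fourier}.

By \eqref{eq:scalar}, the left side of \eqref{eq:fourier} is unchanged when $U,V$ are replaced by $\psi(U),\psi(V)$. So $\tau_2(\psi(U)^*\psi(V))=\tau_1(U^*V)$, and $\psi$ extends to a unitary operator $L^2(\NN_1)\to L^2(\NN_2)$. This operator fixes $I$ and, by Lemma~\ref{lem:sym}, maps the symmetries onto the symmetries. Hence it maps the projections onto the projections, and Lemma~\ref{lem:extend} completes the proof.
\end{proof}

\section{Isometries between Grassmann spaces}\label{sec:grass}

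\subsection{The case $c=1/2$}

For a finite factor $\MM$, the map $P\mapsto2P-I$ identifies $\PPP_{1/2}(\MM)$ with the set $\SSS(\MM)$ of symmetries of trace zero. For $Z\in\SSS(\MM)$, let $\EEE(Z)$ be the set of symmetries that anticommute with $Z$. They all have trace zero. The following lemma is a form of the two projections theorem \cite{Hal}.

\begin{lemma}\label{lem:anti}
For all $S,T\in\SSS(\MM)$, the set $\EEE(S)\cap\EEE(T)$ is nonempty.
\end{lemma}

\begin{proof}
The self-adjoint operator $C=i(ST-TS)$ anticommutes with $S$ and $T$, and hence so does $R=\sgn(C)$. The kernel projection $K=I-R^2$ of $C$ commutes with $S$ and $T$, and $SK$ commutes with $TK$. Since $\tau(SR^2)=\tau(RSR)=-\tau(SR^2)$, we have $\tau(SK)=0$, and likewise $\tau(TK)=0$. So the projections
\begin{align*}
    K_{\alpha\beta}=\tfrac14K(I+\alpha S)(I+\beta T),\qquad\alpha,\beta=\pm1,
\end{align*}
whose sum is $K$, satisfy $\tau(K_{\alpha\beta})=\tau(K_{-\alpha,-\beta})$. Choose a symmetry $R_0$ of $K\MM K$ that exchanges $K_{++}$ with $K_{--}$ and $K_{+-}$ with $K_{-+}$. Then $R+R_0\in\EEE(S)\cap\EEE(T)$.
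\end{proof}

A pair $(Z,X)$ with $X\in\EEE(Z)$ identifies $\MM$ with $\NN\otimes M_2(\C)$, for a finite factor $\NN$, in such a way that
\begin{align*}
    Z=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
    \EEE(Z)=\left\{\widehat U=\begin{pmatrix}0&U\\U^*&0\end{pmatrix}:U\in\UUU(\NN)\right\},\qquad X=\widehat I.
\end{align*}
The map $U\mapsto\widehat U$ is an $L^p$-isometry, and $\widehat U\in\EEE(X)$ exactly when $U$ is skew-adjoint. The next proof applies Theorem~\ref{thm:unitary} in two such coordinate systems. This idea comes from \cite[Lemmas 3.2 and 3.3]{QSSWY}.

\begin{theorem}\label{thm:half}
Theorem~\ref{thm:finite} holds for $c=1/2$.
\end{theorem}

\begin{proof}
Define a surjective $L^p$-isometry $\theta:\SSS(\MM_1)\to\SSS(\MM_2)$ by $\theta(2P-I)=2\phi(P)-I$. We must show that $\theta$ or $-\theta$ extends to a $*$-isomorphism or a $*$-anti-isomorphism. For $S,T\in\SSS(\MM_i)$, the relation $S\sh T$ means that $S$ and $T$ anticommute, and then $\cos t\,S+\sin t\,T\in\SSS(\MM_i)$. So Lemma~\ref{lem:circle}, applied to $\theta$ and $\theta^{-1}$, shows that $\theta(\EEE(Z))=\EEE(\theta(Z))$ for every $Z$.

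Fix a pair $(Z,X)$ in $\MM_1$, and use the coordinates given by $(Z,X)$ and $(\theta(Z),\theta(X))$. Then $\theta(\widehat U)=\widehat{\psi(U)}$ for a surjective $L^p$-isometry $\psi:\UUU(\NN_1)\to\UUU(\NN_2)$ with $\psi(I)=I$. Let $\varphi_0:\NN_1\to\NN_2$ be the map provided by Theorem~\ref{thm:unitary}. Let $\varphi:\MM_1\to\MM_2$ be its tensor product with the identity of $M_2(\C)$ if $\varphi_0$ is multiplicative, and with the transpose otherwise. Then $\varphi^{-1}\circ\theta$ fixes $Z$, and acts on $\EEE(Z)$ either trivially or by $\widehat U\mapsto\widehat{U^*}$. In the second case we compose it with $T\mapsto-YTY$, where $Y=\widehat{iI}$. This map also fixes $Z$ and sends $\widehat U$ to $\widehat{U^*}$. We may thus assume that $\MM_1=\MM_2$ and that $\theta$ fixes $Z$ and every element of $\EEE(Z)$. It remains to show that $\theta$ is the identity.

Let $T\in\SSS(\MM_1)$, and choose $Z_1\in\EEE(Z)\cap\EEE(T)$ by Lemma~\ref{lem:anti}. The pair $(Z_1,Z)$ is fixed by $\theta$. In its coordinates, the restriction of $\theta$ to $\EEE(Z_1)$ is a surjective $L^p$-isometry $\psi_1$ of a unitary group. It fixes $I$, which corresponds to $Z$, and all skew-adjoint unitaries, which correspond to elements of $\EEE(Z)$. As $\psi_1$ fixes $I$ and $iI$, Theorem~\ref{thm:unitary} shows that it extends to a $*$-automorphism or a $*$-anti-automorphism. This extension fixes $iS$ for every symmetry $S$, so it is the identity. Since $T\in\EEE(Z_1)$, we get $\theta(T)=T$.
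\end{proof}

\subsection{The general case}

Let $\MM$ be a semifinite factor. If $2c\le\tau(I)$, any two elements of $\PPP_c(\MM)$ lie under a projection of trace $2c$, since their supremum has trace at most $2c$. Part (1) of the next lemma is known (see \cite[Lemma 2.4]{QSSWY}), and for $\BBB(\HHH)$ formula \eqref{eq:dist} is in \cite[Section 2]{PR}. Part (2) takes the place of the case analysis in \cite[Sections 3 and 4]{PR}.

\begin{lemma}\label{lem:nearest}
Suppose that $2c\le\tau(I)$, and let $P,Q,R\in\PPP_c(\MM)$.
\begin{enumerate}
\item $QR=0$ if and only if $\|Q-R\|_p^p=2c$.
\item If $PR=0$, then $Q\le P+R$ if and only if $R$ is a nearest point to $Q$ in the set of elements of $\PPP_c(\MM)$ orthogonal to $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that
\begin{align}\label{eq:dist}
    \|Q-R\|_p^p=2\tau\bigl((Q-QRQ)^{p/2}\bigr).
\end{align}
Recall that $\tau(h(A^*A))=\tau(h(AA^*))$ for $A\in\JJJ$ and continuous $h$ with $h(0)=0$. The operator $(Q-R)^2$ is the orthogonal sum of $Q-QRQ$ and $(I-Q)R(I-Q)$. Taking $A=R(I-Q)$ and $h(t)=t^{p/2}$, we find
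\begin{align*}
    \|Q-R\|_p^p=\tau\bigl((Q-QRQ)^{p/2}\bigr)+\tau\bigl((R-RQR)^{p/2}\bigr).
\end{align*}
For $h(t)=(1-t)^{p/2}-1$, the two terms are $c+\tau(h(QRQ))$ and $c+\tau(h(RQR))$. They are equal, which proves \eqref{eq:dist}.

Since $Q-QRQ\le Q$, with equality exactly when $QR=0$, part (1) follows from (M). If $PR=0$, then
\begin{align*}
    Q-QRQ=QPQ+Q(I-P-R)Q\ge QPQ.
\end{align*}
So (M) gives $\|Q-R\|_p^p\ge2\tau((QPQ)^{p/2})$, with equality exactly when $Q\le P+R$. This bound does not depend on $R$. It is attained at $F-P$, where $F\ge P\vee Q$ is a projection of trace $2c$. This proves (2).
\end{proof}

We also need a known density fact (compare \cite[Section 3]{QWWY}).

\begin{lemma}\label{lem:total}
The set $\PPP_c(\MM)$ is total in $L^2(\MM)$.
\end{lemma}

\begin{proof}
Let $E$ be a projection of trace $c/n$, where $n$ is a positive integer and $c+c/n\le\tau(I)$. Choose mutually orthogonal projections $E_0=E,E_1,\dots,E_n$ of that trace, with sum $G$. Then $G-E_j\in\PPP_c(\MM)$ and
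\begin{align*}
    E=\frac1n\sum_{j=0}^n(G-E_j)-(G-E_0).
\end{align*}
In type I, every minimal projection is such an $E$. In type II, all large $n$ are allowed. In both cases every finite projection is an $L^2$-limit of sums of such projections $E$, and the finite projections are total.
\end{proof}

\begin{proof}[\bf Proof of Theorems~\ref{thm:infinite} and~\ref{thm:finite}]
For finite factors, the case $c=1/2$ is Theorem~\ref{thm:half}, and the case $c>1/2$ reduces to $1-c$ by considering $P\mapsto I-\phi(I-P)$. So in both theorems we may assume that $2c<\tau_i(I)$ for $i=1,2$.

Let $F\in\PPP_{2c}(\MM_1)$. Write $F=P+R$ with $P,R\in\PPP_c(\MM_1)$, and put $F'=\phi(P)+\phi(R)$. By Lemma~\ref{lem:nearest} and the surjectivity of $\phi$, we have $F'\in\PPP_{2c}(\MM_2)$ and
\begin{align*}
    Q\le F\iff\phi(Q)\le F',\qquad Q\in\PPP_c(\MM_1).
\end{align*}
In particular, $F$ and $F'$ determine each other. Apply Theorem~\ref{thm:half} to the finite factors $F\MM_1F$ and $F'\MM_2F'$, with the tracial states $\tau_i/2c$. We obtain a trace-preserving $*$-isomorphism or $*$-anti-isomorphism $\varphi_F$ between them such that either $\phi(Q)=\varphi_F(Q)$ for all $Q\le F$, or $\phi(Q)=F'-\varphi_F(Q)$ for all $Q\le F$.

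Both forms preserve $\tau(Q_1Q_2)$, and any $Q_1,Q_2\in\PPP_c(\MM_1)$ lie under some $F$. So $\phi$ preserves inner products, and by Lemma~\ref{lem:total} it extends to a unitary operator $\Phi:L^2(\MM_1)\to L^2(\MM_2)$. By the same lemma, applied to $F\MM_1F$, one of the formulas
\begin{align}\label{eq:corner}
    \Phi(A)=\varphi_F(A)\qquad\text{or}\qquad\Phi(A)=c^{-1}\tau_1(A)F'-\varphi_F(A)
\end{align}
holds for all $A\in F\MM_1F$.

We claim that $\Phi(E)$ is a projection whenever $E$ is a projection with $0<\tau_1(E)<c$. Since $2c<\tau_1(I)$, there are two distinct $F,G\in\PPP_{2c}(\MM_1)$ above $E$. Either formula for $G$ gives $\Phi(E)\in G'\MM_2G'$. Suppose that the second formula holds for $F$. Then $\Phi(E)=\lambda F'-\varphi_F(E)$ with $0<\lambda<1$, and this operator has support $F'$. Hence $F'\le G'$. As the traces are equal, $F'=G'$, contrary to $F\ne G$. So $\Phi(E)=\varphi_F(E)$, and the claim is proved.

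Every finite projection of $\MM_1$ is a finite sum of mutually orthogonal projections of trace at most $c$. Their images under $\Phi$ are projections that are orthogonal in $L^2(\MM_2)$, so their sum is a finite projection. The same argument applies to $\phi^{-1}$. Thus $\Phi$ maps the finite projections onto the finite projections, and Lemma~\ref{lem:extend} gives the required $\varphi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{An} E. Andruchow, Short geodesics of unitaries in the $L^2$ metric, Canad. Math. Bull. 48 (2005), 340--354.

\bibitem{Dye} H. A. Dye, On the geometry of projections in certain operator algebras, Ann. of Math. 61 (1955), 73--89.

\bibitem{FK} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Ge} G. P. Geh\'er, Wigner's theorem on Grassmann spaces, J. Funct. Anal. 273 (2017), 2994--3001.

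\bibitem{GS} G. P. Geh\'er and P. \v Semrl, Isometries of Grassmann spaces, J. Funct. Anal. 270 (2016), 1585--1601.

\bibitem{GMSS} W. Gu, M. Ma, J. Shen and W. Shi, Ortho-isomorphisms on Grassmann spaces in factors of type II, J. Operator Theory (title as cited in \cite{QSSWY}).

\bibitem{Hal} P. R. Halmos, Two subspaces, Trans. Amer. Math. Soc. 144 (1969), 381--389.

\bibitem{K51} R. V. Kadison, Isometries of operator algebras, Ann. of Math. 54 (1951), 325--338.

\bibitem{K52} R. V. Kadison, A generalized Schwarz inequality and algebraic invariants for operator algebras, Ann. of Math. 56 (1952), 494--503.

\bibitem{M} L. Moln\'ar, Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving principal angles, Comm. Math. Phys. 217 (2001), 409--421.

\bibitem{M13} L. Moln\'ar, Jordan triple endomorphisms and isometries of unitary groups, Linear Algebra Appl. 439 (2013), 3518--3531.

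\bibitem{Mori} M. Mori, Isometries between projection lattices of von Neumann algebras, J. Funct. Anal. 276 (2019), 3511--3528.

\bibitem{PR} L. Plevnik and J. Rani, Schatten isometries of Grassmann spaces, arXiv:2611.19919 (2026).

\bibitem{QSSWY} W. Qian, J. Shen, W. Shi, W. Wu and W. Yuan, Surjective $L^p$-isometries on Grassmann spaces, Sci. China Math. 66 (2023), 2105--2118. Lemma numbers refer to arXiv:2104.07027.

\bibitem{QWWY} W. Qian, L. Wang, W. Wu and W. Yuan, Wigner-type theorem on transition probability preserving maps in semifinite factors, J. Funct. Anal. 276 (2019), 1773--1787.

\bibitem{Tak} M. Takesaki, Theory of Operator Algebras I, Springer, Berlin, 2002.

\bibitem{Wi} E. P. Wigner, Group Theory and its Application to the Quantum Mechanics of Atomic Spectra, Academic Press, New York, 1959.

\end{thebibliography}

\end{document}
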